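\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{thm1}{Theorem 1}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Or}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sh}{Sh}
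\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{subsection}

\begin{document}

\title[Denominators of critical values for unitary groups]{Denominators of critical values of $L$-functions for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the denominators of the critical values of the standard $L$-function of a holomorphic cuspidal representation of a unitary group over a CM field, twisted by a varying Hecke character of fixed infinity type. The bound is a power of the conductor given by the Hodge numbers, and it cannot be lowered in general. It holds in every signature and at every prime $p$, whether split, inert or ramified. Nothing is assumed about the representation at $p$, and the ordinary locus of the Shimura variety may be empty.
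\end{abstract}

\maketitle

\section{Introduction}

Harris \cite{Ha97} and Guerberoff \cite{Gu} proved that critical values of standard $L$-functions of unitary groups are algebraic multiples of Petersson norms. This paper bounds the denominators of these algebraic numbers, at every prime, as the twisting character varies.

Let $L/K$ be a CM extension with CM type $\Phi$. Let $G$ be the unitary group over $K$ of an $n$-dimensional hermitian space $V$, of signature $(r_\tau,s_\tau)$ at $\tau\in\Phi$. Let $\pi$ be a cuspidal automorphic representation of $G$, tempered at almost all places, whose archimedean components are holomorphic discrete series. Thus the Harish-Chandra parameter of $\pi_\tau$, relative to $U(r_\tau)\times U(s_\tau)$, is a sequence $b_{\tau,1}>\dots>b_{\tau,n}$. Fix integers $\kappa_\tau$, let $\mathcal X$ be the set of Hecke characters $\chi$ of $L$ with $\chi_\tau(z)=(z/|z|)^{\kappa_\tau}$ for $\tau\in\Phi$, and put $a_{\tau,i}=b_{\tau,i}+\kappa_\tau/2$. Let $s_0$ satisfy, for all $\tau$ and $i$,
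\begin{equation}\label{crit}
s_0\in a_{\tau,i}+\Z,\qquad \max(s_0,1-s_0)\le\begin{cases}a_{\tau,i}&(i\le r_\tau),\\-a_{\tau,i}&(i>r_\tau).\end{cases}
\end{equation}
When the $a_{\tau,i}$ change sign after $i=r_\tau$, which is the usual compatibility between the character and the signature, these are all the critical points of the standard $L$-function $L(s,\pi\otimes\chi)$. We put
\[
w_\tau=\sum_{i=1}^n\Big(s_0-\frac12+|a_{\tau,i}|\Big),\qquad
N=\sum_{\tau\in\Phi}\Big(r_\tau s_\tau+\sum_{i=1}^n(|a_{\tau,i}|-s_0)\Big),
\]
and $\Omega=(2\pi i)^{-N}Q$. Here $Q$ is the Petersson pairing of two fixed arithmetic holomorphic forms (Subsection~\ref{ss:period}). Let $\fc_\chi$ be the intersection of the conductor of $\chi$ with $\Or_K$. Our main result is the following.

\begin{thm1}
There is a finite set $S_0$ of finite places of $K$ with the following properties. Let $\chi\in\mathcal X$, and let $S\supset S_0$ be a finite set outside which $\chi$ is unramified. Then $L^S(s,\pi\otimes\chi)$ is holomorphic at $s_0$, and $\cL^S(\chi)=L^S(s_0,\pi\otimes\chi)/\Omega$ is algebraic. Moreover:
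\begin{enumerate}[\rm(i)]
\item For every prime $p$ there is a constant $C_p$, independent of $\chi$, of $S$ and of the embedding $\Qb\hookrightarrow\C_p$, such that
\[
|\cL^S(\chi)|_p\le C_p\prod_{\tau\in\Phi}|\tau(\fc_\chi)|_p^{-w_\tau}.
\]
\item There are a prime $\fl$ of $L$ and an integer $C_0\ge1$, independent of $\chi$ and $S$, for which the following holds. Put $\cP_\fl(\chi)=L_\fl(1-s_0,\pi^\vee\otimes\chi^{-1})^{-1}$. Then $\cP_\fl(\chi)\cL^S(\chi)$ is integral at every $p\nmid C_0$ which does not lie below a place of $S$.
\item For each $S$ there is an integer $C_S\ge1$, independent of $\chi$, such that
\[
C_S\,\cP_\fl(\chi)\,\cL^S(\chi)\prod_{\tau\in\Phi}\tau(\fc_\chi)^{w_\tau}\subset\overline\Z.
\]
\end{enumerate}
\end{thm1}

The setting of \cite[Theorem 1]{Gu} is obtained by restricting from the similitude group and taking $\chi=\psi/\psi^c$ and $s_0=m-\frac{n-1}2$ with $m>n$. The $L$-value is then nonzero, so $\Omega$ agrees up to $\Qb^\times$ with the period found there. We do not need the self-duality and multiplicity hypotheses of \cite{Gu}. We work over $\Qb$, so the theorem complements the known results on the field in which the values lie.

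The proof starts from the doubling method and adds three estimates. The first is a $q$-expansion principle for $U(n,n)$ whose loss is independent of the level and which uses only a small $p$-adic neighborhood of one cusp. The second is a $p$-adic stationary phase bound for the Fourier coefficients of the Eisenstein series in that neighborhood. Together they give (i) with exponents $w_\tau+r_\tau s_\tau$. The third removes the excess: the restricted Eisenstein series is a trace from a covering, and this trace is highly divisible by $p$ near a point whose two Hodge--Tate filtrations are transversal.

\subsection{Background and motivation}
Algebraicity results of this kind are also proved in \cite{Sh00}. They were refined in \cite{Ha08} and \cite{GL}, and the archimedean factors were computed on both sides of the center by Eischen and Liu \cite{EL}. The new content of Theorem~1 is (i)--(iii).

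For $n=1$, Kings and Sprang \cite{KS1}, extending work of Katz, proved that regularized critical values are integral away from the conductor, the discriminant and the regularizing ideal. Part (ii) is modelled on their statement. For interpolation at non-ordinary primes when $n=1$, see \cite{AI} and \cite{KS2}.

In higher rank, the closest results are the $p$-adic $L$-functions of Eischen, Harris, Li and Skinner \cite{EHLS} and of Marcil \cite{Ma}. These give bounds as in (i), and congruences as well. They require the places above $p$ to split in $L$, the ordinary locus to be non-empty, and $\pi$ to satisfy an ordinarity condition. Eischen \cite{Ei} sketches an extension to inert primes in balanced signature and explains the obstacle in other signatures. For general $n$ we know of no earlier bound like (i) when the ordinary locus is empty. An integrality theorem for $\GL_n\times\GL_{n-1}$ is proved in \cite{HMN}.

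\subsection{Motivic interpretation}
A motive $M$ over $L$ with $L(M,0)=L(s_0,\pi\otimes\chi)$ should have Hodge numbers $-s_0\pm a_{\tau,i}$ at the pair $\{\tau,\overline\tau\}$. Then $w_\tau$ is the sum of $|h|-\frac12$ over the negative Hodge numbers $h$. For cyclotomic twists this is the rate of growth of the $\varepsilon$-factors in the conjecture of Coates and Perrin-Riou \cite{Co}. In Section~\ref{sec:sharp} we check that it is attained, at split and at inert primes, when $\pi$ comes from an ordinary elliptic modular form.

Two refinements are not proved here. If the conductor of $\chi$ is not stable under complex conjugation, the same recipe suggests a smaller denominator, in which each Hodge number is weighted by the conductor at its own embedding. This concerns only split primes. We also do not estimate $C_p$ as a function of $p$.

\subsection{Organization of the paper}
Section~\ref{sec:sh} defines the period and proves the trace estimate. Section~\ref{sec:q} contains the $q$-expansion principle. In Section~\ref{sec:L} we construct the Eisenstein series and prove Theorem~1, and Section~\ref{sec:sharp} treats sharpness.

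\subsection*{Notation and conventions}
We write $e=[K:\Q]$, $\A$ for the ad\`eles of $K$, $q_v$ for the norm of a finite place, and $\varepsilon_L$ for the quadratic character of $L/K$. The relation $x\sim y$ means $x\in\Qb^\times y$. When a prime $p$ is under discussion we fix $\Qb\hookrightarrow\C_p$. The letter $C$ denotes a constant, independent of $\chi$ and $S$, which may change from line to line. For $\chi\in\mathcal X$, the restriction $\chi|_{\A^\times}$ has finite order. At a finite place $v$, the values of $\chi_v$ are algebraic, and they are $p$-adic units if $v\nmid p$.

\section{Unitary Shimura varieties, periods and traces}\label{sec:sh}

In this section we fix rational structures on holomorphic automorphic forms and define $Q$. We then prove the divisibility of traces.

\subsection{The Shimura varieties}
We recall some standard facts from \cite{Ha86}, \cite{Sh00} and \cite{Lan}. Let $W$ be a hermitian space with an orthogonal basis and an $\Or_L$-lattice. The basis gives decompositions $W_\tau=W_\tau^+\oplus W_\tau^-$, defined over $\Qb$, into positive and negative definite subspaces. Put
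\[
\cK_W=\prod_\tau U(W_\tau^+)\times U(W_\tau^-),\qquad \fp_W^\pm=\bigoplus_\tau\Hom(W_\tau^\mp,W_\tau^\pm).
\]
Let $z_0$ be the complex structure on $W\otimes\R$ which is $\pm i$ on $W_\tau^\pm$, and let $\mathcal D_W$ be its orbit. For a neat compact open subgroup $U$ stabilizing the lattice,
\[
\Sh_W(U)=U(W)(K)\backslash\mathcal D_W\times U(W)(\A_f)/U
\]
is a smooth quasi-projective variety over $\Qb$. It carries a polarized abelian scheme $A$ with $\Or_L$-action and level $U$ structure. The points $[z_0,g]$ are CM points.

At $z_0$ we have $\Lie A=\bigoplus_\tau W_\tau^+\oplus(W_\tau^-)^\vee$. Hence an algebraic representation $\rho$ of $\cK_W$ over $\Qb$ can be applied to $\Lie A$. We let $\omega^\rho$ be the dual of the resulting bundle. A holomorphic section of $\omega^\rho$ is the same as a $\cK_W$-linear map from $\rho$ to the functions on $U(W)(K)\backslash U(W)(\A)/U$ killed by $\fp_W^-$. Let $M_\rho(U)$ be the space of $\Qb$-rational sections for which these functions are automorphic forms. It is finite-dimensional and Hecke stable, and it is a $\Qb$-structure on the corresponding complex space.

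\subsection{The period}\label{ss:period}
Fix a lattice $\Lambda\subset V$ and a character $\chi_0\in\mathcal X$. Choose an integer $N_0$ divisible by $12$, by the discriminant of $L$ and by the conductor of $\chi_0$. We take it so that $\Lambda$ is self-dual away from $N_0$ and $\pi$ has nonzero vectors fixed by the principal congruence subgroup $U^0$ of level $N_0$. Normalize the Haar measure so that $U^0$ has volume $1$ and $\pi_\infty$ has formal degree $1$.

Let $\sigma$ be the lowest $\cK_V$-type of $\pi_\infty$, and $\sigma'=\sigma\otimes\prod_\tau\det^{\kappa_\tau}$. Write $M^-(U)=M_{\sigma^\vee}(U)$ for the space $-V$, and $M^+(U)=M_{\sigma'}(U)$ for the space $V$. Let $M^-_\pi\subset M^-(U^0)$ and $M^+_\pi\subset M^+(U^0)$ be the generalized eigenspaces of the Hecke operators away from $N_0$ attached to $\pi^\vee$ and $\pi\otimes\chi_0\circ\det$.

\begin{lemma}\label{cusp}
The spaces $M_\pi^\pm$ consist of cusp forms.
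\end{lemma}

\begin{proof}
This is Wallach's argument \cite{Wa}. The components of a form $f\in M_\pi^\pm$ generate copies of a discrete series at infinity, because the generalized Verma module with this lowest type is irreducible. Suppose that $f$ has a nonzero constant term along a parabolic subgroup with Levi factor $\GL_j\times U(V')$. By Casselman's criterion, its normalized exponents along the central subgroup $\R_{>0}$ of $\GL_j(\A_L)$ have nonzero real part. So the central characters of $\GL_j(\A_L)$ which occur are not unitary. At every split place prime to $N_0$, some product of $j$ Satake parameters of $\pi$ then has absolute value different from $1$. This contradicts temperedness.
\end{proof}

For dual bases $(u_j)$, $(u_j^*)$ of $\sigma$ and $\sigma^\vee$, put
\[
(f^-,f^+)=\int_{G(K)\backslash G(\A)}\sum_jf^-(u_j^*)(g)\,f^+(u_j)(g)\,\chi_0(\det g)^{-1}dg.
\]
This pairs the complexifications of $M_\pi^-$ and $M_\pi^+$ perfectly, since $f\mapsto\overline f\cdot\chi_0\circ\det$ is a bijection between them. We fix $f^\pm\in M_\pi^\pm$ with $(f^-,f^+)\ne0$ and define $Q=(f^-,f^+)$. Theorem~1 holds for any such choice.

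\subsection{A trace estimate}\label{ss:trace}
Fix $p$. For $c\ge1$, let $U\subset U^0$ be the subgroup acting trivially on $\Lambda/p^c\Lambda$. Put $Z_U=\Sh_{-V}(U)\times\Sh_V(U)$. It has dimension $d=2\sum_\tau r_\tau s_\tau$ and carries an abelian scheme $A=A_1\times A_2$ with polarization $\lambda$. Let $a\in\Or_K$ be divisible only by primes above $p$, and put
\[
U(a)=\{u\in U:u\equiv1\bmod a\},\qquad U[a]=\{(u_1,u_2)\in U\times U:u_1\equiv u_2\bmod a\}.
\]
Let $Z_U[a]\to Z_U$ be the finite \'etale covering of level $U[a]$.

\begin{prop}\label{trace}
If $c$ is large, every connected component of $Z_U$ contains a $\Qb$-point $x$ with the following property. For each sufficiently small closed $p$-adic polydisc $B$ around $x$ there is a constant $C$, independent of $a$, such that
\[
\sup_B|\Tr f|_p\le C\prod_{\tau\in\Phi}|\tau(a)|_p^{2r_\tau s_\tau}\cdot\sup|f|_p
\]
for every rigid function $f$ on the preimage of $B$ in $Z_U[a]$ which is defined over a finite extension of $\Q_p$.
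\end{prop}

The principle that a small Jacobian makes a trace divisible goes back to Tate \cite{Ta}. It is used on Shimura varieties in \cite[III.2]{Sc} and \cite{FP}. We need it in the following form.

\begin{lemma}\label{jac}
Let $\Or\subset\Or'$ be a finite extension of complete discrete valuation rings of characteristic zero. Let $\partial_1,\dots,\partial_d$ be derivations of $\Or$, extended to the fraction field of $\Or'$. Then $\Tr\big(f\det(\partial_iy_j)\big)\in\Or$ for all $f,y_1,\dots,y_d\in\Or'$.
\end{lemma}

\begin{proof}
Both rings are regular, so $\Or'$ is a localization of a complete intersection $\Or[X_1,\dots,X_m]/(g_1,\dots,g_m)$. Its different is generated by $J=\det(\partial g_i/\partial X_j)$ \cite[Appendix]{MR}. Lift the $y_j$ to functions $Y_j(X)$. Differentiating the relations $g_i=0$ shows that $J\det(\partial_iy_j)$ is the Jacobian determinant of $(g,Y)$ with respect to the $\partial/\partial X_j$ and the $\partial_i$, the latter acting on coefficients. It therefore lies in $\Or'$, and $\det(\partial_iy_j)$ lies in the inverse different.
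\end{proof}

\begin{proof}[Proof of Proposition~\ref{trace}]
\emph{Step 1: a transversal point.} Trivialize $\Z_p(1)$. Consider an abelian scheme $A$ over the valuation ring of a complete algebraically closed extension of $\Q_p$. A linear form $y:T_pA\to\Z_p$ is the same as a homomorphism $A[p^\infty]\to\mu_{p^\infty}$, and we put $\HT(y)=y^*(dT/T)\in\omega_A$. This construction is functorial, and modulo $p^c$ it depends only on $y|_{A[p^c]}$.

At the base point, $A_1$ and $A_2$ have complex multiplication, hence good reduction. By \cite{Ta}, the two $L$-linear maps $\HT:\Hom_\Q(V,\C_p)\to\omega_{A_i}\otimes\C_p$ are surjective. The signatures of $V$ and $-V$ are opposite, so at each embedding of $L$ the two kernels have complementary dimensions. The group $U_p^0$ is Zariski dense in $\operatorname{Res}_{K/\Q}G$. Hence, after the level structure of $A_1$ is changed by some $u\in U_p^0$, the kernels intersect trivially.

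Let $\Lambda^\Delta\subset\Lambda\oplus\Lambda$ be the diagonal, and let $\Lambda^\perp$ be the module of linear forms on $\Lambda_p\oplus\Lambda_p$ vanishing on it. We have shown that, for some $c_0$,
\begin{equation}\label{transv}
\HT(\Lambda^\perp)\text{ generates a submodule containing }p^{c_0}\omega_A.
\end{equation}
Take $c>c_0$. By weak approximation, each component of $Z_U$ contains a point $x=[z_0,g]$ with $g_p=(u,1)$. It differs from the point just considered by a prime-to-$p$ quasi-isogeny, so it also satisfies \eqref{transv}.

\emph{Step 2: the polydisc.} Let $B$ be a small polydisc around $x$ over a finite extension $F$ of $\Q_p$, with coordinates $z=(z_1,\dots,z_d)$, $|z_i|_p\le1$. We have a level $3$ or $4$ structure prime to $p$, and $B$ maps to a single residue disc in the moduli scheme of polarized abelian varieties. So $A$ extends to an abelian scheme over $\Or_F\langle z\rangle$. By normality, the homomorphisms $A[p^c]\to\mu_{p^c}$ given by $\Lambda^\perp$ extend too. They define sections of $\omega_A/p^c$, which become constant when we replace $z$ by $p^cz$. Thus \eqref{transv} holds modulo $p^c$ over $\Or_F\langle z\rangle$.

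Let $\KS_A:\omega_A\otimes\omega_{A^\vee}\to\Omega^1$ be the Kodaira--Spencer map. It is surjective on $Z_U$, and the image of its $\tau$-component for the action of $\Or_K$ has rank $2r_\tau s_\tau$. So we can fix integral sections $\xi_j$ of $\omega_A$ and $\eta_j$ of $\omega_{A^\vee}$ with
\[
\bigwedge_{j=1}^d\KS_A(\xi_j,\eta_j)=J\,dz_1\wedge\dots\wedge dz_d,\qquad J\ne0,
\]
where $\Or_K$ acts on $\eta_j$ through an embedding $\tau_j$, and each $\tau$ occurs $2r_\tau s_\tau$ times.

\emph{Step 3: an isogeny.} Given $a$ and $f$, enlarge $F$ so that they are defined over it, and scale $f$ so that $\sup|f|_p=1$. Let $\Or$ be the completed valuation ring of the Gauss norm of $B$, and let $\Or'$ be the completed valuation ring at a point of the covering above it. Then $f\in\Or'$.

The subgroup $a^{-1}\Lambda^\Delta/\Lambda^\Delta$ of $A[a]$ is stable under $U[a]$, so it defines an isogeny $\varphi:A\to A'$ over $\Or'$. The forms in $\Lambda^\perp$ are integral on $T_pA'=\Lambda_p^2+a^{-1}\Lambda_p^\Delta$. Hence $\HT(\Lambda^\perp)$ lies in the image of $\varphi^*$, and Step 2 and Nakayama's lemma give
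\[
\varphi^*\omega_{A'}\supset p^{c_0}\omega_A.
\]
Since $\Lambda^\Delta$ is isotropic, there is an isogeny $\lambda':A'\to A'^\vee$ with $\varphi^\vee\lambda'\varphi=\lambda\circ a$. Counting degrees gives $\deg\lambda'=\deg\lambda$. It follows that
\[
\varphi^{\vee*}\eta_j=\tau_j(a)(\lambda'^*)^{-1}(\varphi^*)^{-1}\lambda^*\eta_j\in\tau_j(a)\,p^{-c_0}(\deg\lambda)^{-1}\omega_{A'^\vee}.
\]

Let $\mathcal M$ be the $\Or'$-span of the forms $dy=\sum_i(\partial y/\partial z_i)dz_i$ with $y\in\Or'$. As $A'$ is an abelian scheme over $\Or'$, the map $\KS_{A'}$ takes values in $\mathcal M$. By functoriality,
\[
\KS_A(\xi_j,\eta_j)=\KS_{A'}\big((\varphi^*)^{-1}\xi_j,\varphi^{\vee*}\eta_j\big)\in\tau_j(a)\,p^{-2c_0}(\deg\lambda)^{-1}\mathcal M.
\]
So $J'=J(p^{2c_0}\deg\lambda)^d\prod_j\tau_j(a)^{-1}$ is an $\Or'$-linear combination of Jacobian determinants of elements of $\Or'$. Lemma~\ref{jac}, summed over all $\Or'$, gives $J'\Tr f\in\Or$. The Gauss norm is the supremum norm on $B$, and $J$ is fixed, so this is the required bound.
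\end{proof}

\section{Hermitian modular forms of arbitrary level}\label{sec:q}

In this section we bound the $p$-adic size of a modular form on $U(n,n)$, and of its derivatives, in terms of Fourier coefficients. The constants do not depend on the level of the form.

\subsection{Fourier expansions}
Let $H=U(n,n)$ be the quasi-split unitary group for $L/K$, acting on its tube domain $\mathcal H$ with coordinates $(z_\tau)_{\tau\in\Phi}$. Let $\Her_n$ be the space of hermitian matrices, and put $q^\beta=\exp\big(2\pi i\sum_\tau\tr\tau(\beta)z_\tau\big)$ for $\beta\in\Her_n(K)$. Let $\Gamma\subset H(K)$ be a neat congruence subgroup; it lies in $SU(n,n)$. Let $M_m(\Gamma)$ be the space of modular forms of parallel weight $m$ with algebraic Fourier coefficients.

We use the following facts (\cite{Sh00}, \cite{Lan}). Multiplication by $(2\pi i)^{enm}$ identifies $M_m(\Gamma)$ with the forms which are $\Qb$-rational on $X_\Gamma=\Gamma\backslash\mathcal H$ in the sense of Section~\ref{sec:sh}. They are sections of the $m$-th power of an ample line bundle $\omega$. The ring $R(\Gamma)=\bigoplus_mM_m(\Gamma)$ is a finitely generated normal domain of dimension $en^2+1$, and $R(\Gamma')$ is finite over it for $\Gamma'\subset\Gamma$. Finally, a scalar or vector-valued form with algebraic Fourier coefficients has a nonzero multiple whose coefficients are integers of a number field; one sees this by evaluating it on the Mumford family.

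For $f=\sum a_\beta q^\beta\in M_m(\Gamma')$, with $\Gamma'\subset\Gamma$, put
\[
\|f\|=\sup_\beta|a_\beta|_p,\qquad \|f\|_\Gamma=\max_{\gamma\in\Gamma}\big\|f|_m\gamma\big\|.
\]
Let $\widetilde X_\Gamma=\operatorname{Spec}R(\Gamma)$. A point of $X_\Gamma$ together with a basis of $\omega$ defines a point of $\widetilde X_\Gamma$. A subset of $\widetilde X_\Gamma(\C_p)$ is \emph{bounded} if every element of $R(\Gamma)$ is bounded on it.

\subsection{A uniform $q$-expansion principle}

\begin{prop}\label{qexp}
Let $B\subset\widetilde X_\Gamma(\C_p)$ be bounded. There is a constant $C$ such that
\[
|f(y)|_p\le C^m\|f\|_\Gamma
\]
for all congruence subgroups $\Gamma'\subset\Gamma$, all $m$, all $f\in M_m(\Gamma')$, and all $y\in\widetilde X_{\Gamma'}(\C_p)$ above $B$. If $B$ is a fixed $\Qb$-point, we can take $C=1$ for almost all $p$.
\end{prop}

\begin{proof}
The form $f$ is a root of $\prod_{\gamma\in\Gamma'\backslash\Gamma}(T-f|\gamma)$. The $i$-th coefficient of this polynomial lies in $M_{im}(\Gamma)$ and has norm at most $\|f\|_\Gamma^i$. It is therefore enough to prove $\sup_B|f|_p\le C^m\|f\|$ for forms of level $\Gamma$ and all weights $m$. For this we may shrink $\Gamma$.

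Put $d'=en^2$. Choose $u_0=0$ and $u_1,\dots,u_{d'}\in\Or_L^n$ such that the matrices $\beta_j=u_j\,{}^t\overline u_j$, $j\ge1$, form a $\Q$-basis of $\Her_n(K)$. For a large integer $N_1$, let
\[
\theta_j=\sum_{u\in u_j+N_1\Or_L^n}q^{u\,{}^t\overline u}=q^{\beta_j}+(\text{terms of larger trace}).
\]
These theta series have weight one \cite[A5]{Sh00}, and we may assume that they have level $\Gamma$. Distinct monomials of a given degree in the $\theta_j$ have distinct leading terms, with coefficient $1$. So these monomials are linearly independent modulo every prime.

Choose homogeneous generators of $R(\Gamma)$, including the $\theta_j$, whose coefficients are integers of a number field $F$. Let $\cR$ be the $\Or_F$-algebra they generate, so that $\cR\otimes_{\Or_F}\Qb=R(\Gamma)$. Let $\mathfrak P$ be the prime of $F$ under consideration, with uniformizer $\varpi$. Let $\cR'$ be the normalization of $\cR\otimes\Or_{F,(\mathfrak P)}$, a finitely generated graded algebra. Let $\fm=(\varpi)+\cR'_{>0}$, a maximal ideal of height $d'+2$.

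For homogeneous $f$, let $\nu(f)$ be the least $\mathfrak P$-adic order of a Fourier coefficient. Fourier series over the residue field form a domain, so
\[
\widetilde\nu\Big(\sum_mf_m\Big)=\min_m\big(\nu(f_m)+m\big)
\]
is a valuation. It is centered at $\fm$. The residues of the $d'+1$ elements $\theta_j/\varpi$ are algebraically independent, so $\widetilde\nu$ is divisorial.

The Izumi--Rees theorem (\cite{Re}; see also \cite{RS}) says that a divisorial valuation centered at the maximal ideal of an analytically irreducible local domain is at most a constant times the $\fm$-adic order. It applies to the normal excellent ring $\cR'_\fm$ and gives $\widetilde\nu\le c_1\ord_\fm$. If $f\in\cR'_m$ is not divisible by $\varpi$, then $\ord_\fm f\le m$, and hence $\|f\|\ge|\varpi|_p^{c_1m}$. On the other hand $\sup_B|f|_p\le C^m$, by finite generation. This proves the inequality for forms over $F$. It extends to the completion by continuity, and to finite extensions of the completion by choosing orthogonal bases.

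For almost all $\mathfrak P$, the ring $\cR/\mathfrak P\cR$ is a domain of dimension $d'+1$. Its image under the graded Fourier expansion map has transcendence degree $d'+1$, so this map is injective. A form with $\|f\|\le1$ is then a polynomial in the generators with $\mathfrak P$-integral coefficients. The generators are integral at a given $\Qb$-point for almost all $p$, which proves the last assertion.
\end{proof}

\subsection{Differential operators}
Let $i:Z\to X_\Gamma$ be a morphism of smooth varieties over $\Qb$. Let $\Delta:i^{-1}\omega^k\to\Or_Z$ be an algebraic differential operator involving at most $D_\tau$ derivatives in the variables $z_\tau$. For $f\in M_k(\Gamma')$, we view $\Delta f$ as a function on $Z\times_{X_\Gamma}X_{\Gamma'}$.

\begin{prop}\label{jets}
Let $x\in Z(\Qb)$. There are a neighborhood $B$ of $x$ in $Z(\C_p)$ and a constant $C$, independent of $\Gamma'$, with the following property. Let $f\in M_k(\Gamma')$ and $\rho_\tau\ge1$. Suppose that every exponent $\beta$ occurring in some $f|\gamma$, $\gamma\in\Gamma$, satisfies $|\tau(\beta_{ij})|_p\le\rho_\tau$ for all $\tau,i,j$. Then
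\[
|\Delta f|_p\le C\,\|f\|_\Gamma\prod_\tau\rho_\tau^{D_\tau}
\]
at all points above $B$. For almost all $p$, this holds with $C=1$ at the points above $x$.
\end{prop}

\begin{proof}
The tangent bundle of $X_\Gamma$ is a direct sum of algebraic subbundles $T_\tau$. By ampleness, for some $m_0$ there are a form $g\in M_{m_0}(\Gamma)$ not vanishing at $i(x)$, and modular forms $\xi_{\tau,j}$ with values in $T_\tau\otimes\omega^{m_0}$ which give a basis at $i(x)$. On $\mathcal H$, each $\xi_{\tau,j}$ is a combination of the derivations $(2\pi i)^{-1}\partial/\partial z_\tau$ whose coefficients are Fourier series with bounded denominators. For $f$ of weight $m$, put
\[
\vartheta_{\tau,j}f=m_0\,g\,\xi_{\tau,j}(f)-m\,f\,\xi_{\tau,j}(g).
\]
This is a modular form of weight $m+2m_0$, and $\vartheta_{\tau,j}$ commutes with $\Gamma$.

Multiply the $\rho_\tau$ by a constant so that the exponents of $g$ and the $\xi_{\tau,j}$ satisfy the condition in the statement. Then $\vartheta_{\tau,j}$ preserves that condition and multiplies $\|\cdot\|_\Gamma$ by at most $C\rho_\tau$. Trivialize $\omega$ near $i(x)$. The ordered monomials in the $\vartheta_{\tau,j}$ then form a basis of the differential operators near $i(x)$. So $\Delta$ is a combination, with coefficients regular at $x$, of monomials with at most $D_\tau$ factors of type $\tau$. Apply Proposition~\ref{qexp} to the value of each monomial on $f$. For almost all $p$ none of these steps introduces a constant.
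\end{proof}

\section{Critical values of $L$-functions}\label{sec:L}

In this section we choose the sections defining the Eisenstein series, estimate its Fourier coefficients and compute the zeta integrals. The main theorem is proved in Subsection~\ref{ss:main}.

\subsection{The auxiliary primes}
Let $\fl\nmid N_0$ be a prime of $L$, split over $K$, of norm $q_\fl$. Let $\alpha_1,\dots,\alpha_n$ be the Satake parameters of $\pi\otimes\chi_0$ at $\fl$. They are algebraic, since the Hecke operators act on $M^\pm(U^0)$.

\begin{lemma}\label{aux}
There are infinitely many $\fl$ such that $\inf_{\chi\in\mathcal X}|\cP_\fl(\chi)|_p>0$ for every $p$.
\end{lemma}

\begin{proof}
If $\chi$ is ramified at $\fl$, then $\cP_\fl(\chi)=1$. Otherwise $\cP_\fl(\chi)=\prod_i(1-\zeta\alpha_i^{-1}q_\fl^{s_0-1})$ for a root of unity $\zeta$. The roots of unity form a closed subset of $\C_p$. It is therefore enough that no $\alpha_iq_\fl^{1-s_0}$ be a root of unity. For $s_0\ne1$ this follows from temperedness.

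For $s_0=1$, the $a_{\tau,i}$ are nonzero integers. By \cite{Lab}, Shin's appendix to \cite{Go}, and \cite{CH}, there is a $\lambda$-adic Galois representation $r$ of $L$ with Frobenius eigenvalues $\alpha_i$ at almost all $\fl$, whose Hodge--Tate weights are the $\pm a_{\tau,i}$. Choose an open normal subgroup of the Galois group whose image has connected Zariski closure and is so close to $1$ that no eigenvalue is a nontrivial root of unity. This closure contains a Hodge--Tate cocharacter \cite{Se}, which has no zero weight. So $\det(r-1)$ does not vanish identically on the subgroup, and Chebotarev's theorem provides the primes.
\end{proof}

Fix two such primes $\fl$, $\fl'$ of different residue characteristics. Let $v_0$ be the place of $K$ below $\fl$. Everything that follows can equally be done with $\fl'$. Thus, when estimating at $p$, we may and do assume $v_0\nmid p$.

\subsection{The double hermitian space}
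Let $2V=(-V)\oplus V$, with lattice $\Lambda\oplus\Lambda$, and let $\iota:G\times G\to H=U(2V)$ be the inclusion. Let $P$ be the stabilizer of the diagonal $V^\Delta$, and let $\delta(b)=\det(b|V^\Delta)$ for $b\in P$. The space $I(s,\chi)$ consists of the functions with
\[
\phi(bh)=\chi_s(b)\phi(h),\qquad\chi_s(b)=\chi(\delta(b))\,|\delta(b)|_L^{s+n/2}.
\]
The map $(b,g)\mapsto b\,\iota(g,1)$ is an open immersion of $P\times G$ in $H$, with dense image over each completion of $K$.

Choose $\epsilon\in L$ with $\epsilon\overline\epsilon=1$ and positive order at $\fl$ and $\fl'$. Then $Y=\{(\epsilon u,u):u\in V\}$ is a maximal isotropic subspace transversal to $V^\Delta$. Dual bases of $Y$ and $V^\Delta$ identify $H$ with $U(n,n)$ and $\mathcal D_{2V}$ with $\mathcal H$. We do this so that the unipotent radical $N_Y$ of the stabilizer of $Y$ consists of the translations $n(x)$, $x\in\Her_n$. The point $z_0$ has algebraic coordinates.

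Let $S_0$ consist of the places dividing $N_0$, those below $\fl$ and $\fl'$, and those at which these bases do not form a standard basis of $\Lambda\oplus\Lambda$. Let $\psi$ be the standard additive character of $\A/K$. For a local section $\phi_v$, put
\[
W_\beta(h,\phi_v)=\int_{\Her_n(K_v)}\phi_v(n(x)h)\,\psi_v(-\tr\beta x)\,dx.
\]
At finite places the integral matrices have volume $1$. At infinity we normalize the measure so that $\Her_n(K)\backslash\Her_n(\A)$ has volume $1$.

\subsection{The archimedean places}
Put
\[
s_1=\max(s_0,1-s_0),\quad k=2s_1+n-1\ge n,\quad t=s_0+s_1-1=\max(2s_0-1,0).
\]
By \eqref{crit}, the numbers $k_\tau^\pm=(k\pm\kappa_\tau)/2$ are integers, and the equations
\[
a_{\tau,i}=s_1+\lambda_{\tau,i}+r_\tau-i\quad(i\le r_\tau),\qquad
-a_{\tau,n+1-j}=s_1+\mu_{\tau,j}+s_\tau-j\quad(j\le s_\tau)
\]
define partitions $\lambda_\tau$ and $\mu_\tau$. Let $D_\tau=|\lambda_\tau|+|\mu_\tau|$ and $D=\sum_\tau D_\tau$. Summing the equations gives
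\begin{equation}\label{count}
w_\tau=nt+\frac{n^2}2+D_\tau-r_\tau s_\tau,\qquad N=D+\frac{en(n-1)}2+en(s_1-s_0).
\end{equation}

Let $\varrho$ be the character $\prod_\tau\det^{k_\tau^+}\boxtimes\det^{-k_\tau^-}$ of $\cK_{2V}$. Let $\phi_{\infty,s}\in I(s,\chi)_\infty$ be the vector of type $\varrho$ with value $1$ at the identity. Holomorphic forms of type $\varrho$ give modular forms of weight $k$ on $\mathcal H$. For $s=\frac{k-n}2$, the vector $\phi_{\infty,s}$ is killed by $\fp_{2V}^-$. It generates the module $\mathbb D=\Sym(\fp^+_{2V})\otimes\varrho$, which is irreducible and unitarizable because $k\ge n$.

Put $\fp_\sharp^\pm=\fp^\pm_{-V}\oplus\fp^\pm_V$. The vectors of $\mathbb D$ killed by $\fp_\sharp^-$ form the orthogonal complement of $\fp_\sharp^+\mathbb D$. This space is isomorphic to $\Sym(\fp^+_{2V}/\fp^+_\sharp)\otimes\varrho$, where $\fp^+_{2V}/\fp^+_\sharp=\bigoplus_\tau\End(V_\tau^+)\oplus\End(V_\tau^-)$. In the Cauchy decomposition, the summand indexed by $(\lambda_\tau,\mu_\tau)_\tau$ is $\sigma^\vee\boxtimes\sigma'$. Indeed, $\sigma_\tau$ has highest weight
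\[
(k_\tau^-+\lambda_{\tau,1},\dots,k_\tau^-+\lambda_{\tau,r_\tau};\,-k_\tau^+-\mu_{\tau,s_\tau},\dots,-k_\tau^+-\mu_{\tau,1}).
\]
We obtain a $\Qb$-rational injection $\partial:\sigma^\vee\otimes\sigma'\to\Sym(\fp^+_{2V})$ whose image has multidegree $(D_\tau)_\tau$. By \cite[\S7]{Ha86} (compare \cite[\S4.2]{Gu}), the formula
\[
(\Delta f)(u^*\otimes u)=(2\pi i)^D\,\big(\partial(u^*\otimes u)f\big)\circ\iota
\]
defines an algebraic differential operator over $\Qb$ from $\omega^\varrho$ to $\omega^{\sigma^\vee}\boxtimes\omega^{\sigma'}$, with at most $D_\tau$ derivatives in $z_\tau$. The factor $(2\pi i)^D$ appears because the Kodaira--Spencer isomorphism identifies $dz_{ij}$ with $2\pi i\,du_i\otimes du'_j$, where $du_i$, $du'_j$ are the analytic frames of $\omega_A$.

We also need Shimura's evaluation of the Whittaker integrals \cite[(4.34.K), (4.35.K)]{Sh82}, at the parameters $(k,0)$ and $(n,n-k)$. For nondegenerate $\beta$, the function $W_\beta(\cdot,\phi_{\infty,s})$ is entire in $s$. At $s=s_0-\frac12$ it vanishes unless $\beta$ is totally positive definite. In that case the corresponding function on $\mathcal H$ is
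\begin{equation}\label{archW}
c_\infty\,N_{K/\Q}(\det\beta)^t\,q^\beta,\qquad c_\infty\sim(2\pi i)^{e(n(n+t)-n(n-1)/2)}.
\end{equation}

Since $\sigma$ occurs once in $\pi_\infty$, there is a meromorphic function $Z_\infty(s)$ with
\[
\sum_j\int_{G_\infty}\big(\partial(u_j^*\otimes u)\phi_{\infty,s}\big)(\iota(g,1))\,\pi_\infty(g)u_j\,dg=Z_\infty(s)\,u\qquad(u\in\sigma).
\]
The integral converges for $\operatorname{Re}s>-\frac12$ \cite[Lemma 7.2]{Ya}. The next lemma is essentially due to Garrett \cite{Ga} and Eischen--Liu \cite{EL}.

\begin{lemma}\label{arch}
The function $Z_\infty$ is holomorphic and nonzero at $s_0-\frac12$, and
\[
(2\pi i)^{enk+D}c_\infty^{-1}Z_\infty(s_0-\tfrac12)\sim(2\pi i)^N.
\]
\end{lemma}

\begin{proof}
Suppose first that $s_0=s_1$, and let $s=\frac{k-n}2$. The functions $(\partial(u^*\otimes u)\phi_{\infty,s})(\iota(g,1))$ have the same holomorphy and two-sided $\cK_V$-equivariance as the matrix coefficients $\langle\pi_\infty^\vee(g)u^*,u\rangle$. The lowest type occurs only once in the space of holomorphic sections on the symmetric domain. So the two families are proportional. The constant is nonzero, because $P\iota(G,1)$ is dense. It is algebraic, as one sees by evaluating at $g=1$ and writing $\Lie H=\Lie P+\Lie\cK_{2V}$ over $\Qb$. By Schur orthogonality $Z_\infty(s)\sim1$, and we conclude by \eqref{count} and \eqref{archW}.

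For $s_0=1-s_1$, use the local functional equation \cite{LR}. Up to factors which are nonzero and algebraic at half-integers, the normalized intertwining operator $I(s,\chi)_\infty\to I(-s,\chi)_\infty$ preserves $W_\beta$ and multiplies the zeta integral by
\[
\gamma_\infty(s+\tfrac12)=\prod_{\tau,i}\frac{\Gamma_\C(\frac12-s+|a_{\tau,i}|)}{\Gamma_\C(\frac12+s+|a_{\tau,i}|)}.
\]
It commutes with $\partial$ and sends $\phi_{\infty,s}$ to a multiple of $\phi_{\infty,-s}$. Hence the ratio $Z_\infty/c_\infty$ at $\frac12-s_1$ is $\sim\gamma_\infty(s_1)$ times the ratio at $s_1-\frac12$. By \eqref{crit}, $\gamma_\infty(s_1)\sim(2\pi i)^{en(s_1-s_0)}$.
\end{proof}

\subsection{The finite places}
For $v\notin S$, let $\phi_v$ be the spherical section. For $v\in S$, $v\ne v_0$, let $\phi_v$ be supported on $P\iota(G,1)$, with
\begin{equation}\label{section}
\phi_v(b\,\iota(g,1))=\chi_s(b)\,\mathbf 1_{U_v^0}(g).
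\end{equation}
Given $p$, $U$ and $a$ as in Subsection~\ref{ss:trace}, with $a$ a unit outside $S$, we also use a variant $\phi^a$. It is obtained by replacing $U_v^0$ with $U(a)_v$ in \eqref{section} at the places $v\in S$ above $p$.

At $v_0$ we use a section of Godement--Jacquet type, as \cite{EHLS} do at $p$. Its purpose is to remove the degenerate Fourier coefficients. Let $F=L_\fl$, with ring of integers $\Or$ and uniformizer $\varpi$, so that $G(K_{v_0})=\GL_n(F)$ and $H(K_{v_0})=\GL(F^n\oplus F^n)$. Choose $j\ge1$ with $j\ge\ord_{v_0}\fc_\chi$. Let $\Psi$ be the Schwartz function on $M_n(F)$ with
\[
\widehat\Psi=(\chi_\fl\circ\det)\cdot\mathbf 1_{\varpi^{-2j}\GL_n(\Or)}.
\]
It is supported in $\varpi^jM_n(\Or)$ and invariant under $\varpi^{2j}M_n(\Or)$. Let $Y_0=0\oplus F^n$. Let $n_0(x)\in N_{Y_0}$ be the element for which $n_0(x)^{-1}V^\Delta$ is the graph of $x$. Let $\phi_{v_0}$ be supported on $PN_{Y_0}$, with $\phi_{v_0}(n_0(x))=\Psi(x)$. Then
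\[
\phi_{v_0}(\iota(g,1))=\chi_\fl(\det g)\,|\det g|^{s+n/2}\,\Psi(g).
\]
This function is bi-invariant under $\GL_n(\Or)$. By the functional equation of \cite{GJ}, it acts on the spherical vector of $\pi_{v_0}$ by
\begin{equation}\label{GJ}
y(s)\,\gamma_\fl(s+\tfrac12,\pi\otimes\chi)^{-1},\qquad y(s)=\big(\omega_\pi(\varpi)\,q_\fl^{\,n(n/2-s)}\big)^{2j},
\end{equation}
where $\omega_\pi$ is the central character. The number $y=y(s_0-\frac12)$ is algebraic, and a unit away from the residue characteristic of $\fl$. Let $\cU_{v_0}\subset\GL_{2n}(\Or)$ be the stabilizer of $Y_0$ modulo $\varpi$.

\begin{lemma}\label{regular}
Let $h\in\cU_{v_0}$. Then $\phi_{v_0}(\cdot\,h)$ is supported in $PN_Y$. The integral $W_\beta(h,\phi_{v_0})$ is algebraic and $p$-integral, and it vanishes if $\det\beta=0$.
\end{lemma}

\begin{proof}
The element $\left(\begin{smallmatrix}1-\epsilon&\epsilon\\0&1\end{smallmatrix}\right)$ of $P\cap\cU_{v_0}$ sends $Y_0$ to $Y$, so we may replace $Y$ by $Y_0$. Write $h^{-1}=\left(\begin{smallmatrix}h_1&h_2\\h_3&h_4\end{smallmatrix}\right)$, with $h_2\equiv0\bmod\varpi$. This element permutes the graphs of integral matrices by
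\[
x\mapsto x'=h_4(x-x_0)(h_1+h_2x)^{-1},\qquad x_0=-h_4^{-1}h_3.
\]
This proves the assertion about the support. We have $n_0(x)h=b\,n_0(x')$, where $\chi_s(b)$ is a root of unity depending only on $x$ modulo $\varpi^j$. Also $\Psi(x')\ne0$ forces $x\equiv x_0\bmod\varpi^j$, and then $x'\equiv h_4(x-x_0)(h_1+h_2x_0)^{-1}\bmod\varpi^{2j}$. Thus $x\mapsto\phi_{v_0}(n_0(x)h)$ is a root of unity times $\Psi\big(h_4(x-x_0)(h_1+h_2x_0)^{-1}\big)$. Its Fourier transform is supported on $\varpi^{-2j}\GL_n(\Or)$, where its values are $p$-adic units.
\end{proof}

The next lemma is the stationary phase estimate.

\begin{lemma}\label{phase}
Let $v\mid p$. There is a compact open subgroup $\cU_v\subset H(K_v)$, independent of $\chi$ and $S$, with the following property. Fix $c$ so large that $\iota(U_v\times U_v)\subset\cU_v$. Suppose that $v\in S$ and $2\ord_va\ge\ord_v\fc_\chi$. Then for all $h\in\cU_v$,
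\[
W_\beta(h,\phi_v^a)\in q_v^{-n^2\ord_va-c'}\,\overline\Z,
\]
and this integral vanishes unless $p^{c'}a^2\beta$ is integral at $v$. Here $c'$ is independent of $\chi$, $a$, $h$ and $\beta$.
\end{lemma}

\begin{proof}
For $(x,h)$ near $(0,1)$ write $n(x)h=b\,\iota(g,1)$. Then $\delta(x)=\delta(b)$ and $g(x)=g$ are analytic in $(x,h)$ and equal $1$ at $(0,1)$. Choose a lattice $\cN\subset\Her_n(K_v)$ and a subgroup $\cU_v$ so small that the following holds for all $h\in\cU_v$: the maps $\delta:\cN\to\Or_{L_v}^\times$ and $g:\cN\to\End\Lambda_v$ are given by convergent power series with integral coefficients in the coordinates of $\cN$. Shrink $\cU_v$ so that it stabilizes $\Lambda_v\oplus\Lambda_v$ and lies in $Pn(\cN)$. The integrand of $W_\beta$ is then supported in $\cN$, where it equals
\[
\chi_v(\delta(x))\,\mathbf 1_{U(a)_v}(g(x))\,\psi_v(-\tr\beta x).
\]

Let $x'\in p^ca\cN$. Then $g(x+x')\equiv g(x)\bmod p^ca$, so the middle factor is unchanged. Also $\delta(x+x')\equiv\delta(x)(1+l_x(x'))\bmod a^2$, where $l_x$ is linear and $l_x(x')\in a\Or_{L_v}$. Since $\chi_v$ is trivial on the units congruent to $1$ modulo $a^2$, the function $x'\mapsto\chi_v(1+l_x(x'))$ is an additive character. Hence the integral over each coset of $p^ca\cN$ is either $0$ or a root of unity times $\vol(p^ca\cN)$. This gives the first assertion. The first two factors are invariant under $p^ca^2\cN$, which gives the second.
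\end{proof}

\subsection{Eisenstein series}
Let $d^S(s)=\prod_{j=0}^{n-1}L^S(2s+n-j,\chi|_{\A^\times}\varepsilon_L^j)$. Let $\phi'$ be either $\phi$ or $\phi^a$, with archimedean component $\phi_{\infty,s}$. Put
\[
E(h,s,\phi')=c_\infty^{-1}d^S(s)\sum_{\gamma\in P(K)\backslash H(K)}\phi'(\gamma h),
\]
continued meromorphically in $s$.

\begin{prop}\label{eis}
The series $E(\cdot,s,\phi')$ has no pole at $s=s_0-\frac12$. Its value $E(\phi')$ there is a holomorphic automorphic form, and $(2\pi i)^{enk}E(\phi')$ is rational over $\Qb$. For $h\in H(\A_f)$ with $h_{v_0}\in\cU_{v_0}$, the corresponding modular form $E_h$ on $\mathcal H$ has the following properties.
\begin{enumerate}[\rm(a)]
\item Let $\phi'=\phi^a$. Suppose that $h_v\in\cU_v$ and $2\ord_va\ge\ord_v\fc_\chi$ for all $v\mid p$. Then $\|E_h\|\le C\prod_\tau|\tau(a)|_p^{-n^2-2nt}$, and the exponents of $E_h$ satisfy $|\tau(\beta_{ij})|_p\le C|\tau(a)|_p^{-2}$. Here $C$ is independent of $a$ and $h$.
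\item Let $\phi'=\phi$. Suppose that $v\notin S$ and $h_v$ stabilizes the lattice for all $v\mid p$. Then the coefficients and the exponents of $E_h$ are $p$-integral.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h_{v_0}\in\cU_{v_0}$. By Lemma~\ref{regular}, only the terms $\gamma\in N_Y(K)$ contribute to the series. So the $\beta$-th Fourier coefficient is $c_\infty^{-1}d^S(s)\prod_vW_\beta(h_v,\phi_v')$, and it vanishes for degenerate $\beta$. Let $\beta$ be nondegenerate, and consider the finite places other than $v_0$.

For $v\notin S$ we use the hermitian Cho--Yamauchi formula (\cite[\S3.5]{LZ}, and \cite[\S2]{FYZ} for split places). It shows that $d_v(s)W_\beta(1,\phi_v)$ vanishes unless $\beta$ is integral at $v$, and is then a polynomial in $\chi_v(\varpi_v)q_v^{-2s}$ with coefficients in $\Z$, of degree $\ord_v\det\beta$ and constant term $1$. By the Iwasawa decomposition, a general $h_v$ changes $\beta$ and contributes a factor which at $s_0-\frac12$ is algebraic, and a $p$-adic unit if $v\nmid p$.

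For $v\in S$, the integral equals the integral over a large compact open subgroup \cite{Ka}. It is thus a finite sum, entire in $s$. Its value at $s_0-\frac12$ is algebraic, and $p$-integral if $v\nmid p$.

Hence all Fourier coefficients are holomorphic at $s_0-\frac12$. The leading term of a pole would vanish on the set $h_{v_0}\in\cU_{v_0}$, and therefore everywhere, by weak approximation. So there is no pole. By \eqref{archW}, $E_h=\sum_{\beta>0}a_\beta q^\beta$, where
\[
a_\beta=\prod_{v\notin S}q_v^{t\ord_v\det\beta}d_v(s)W_\beta(h_v,\phi_v')\prod_{v\in S}q_v^{t\ord_v\det\beta}W_\beta(h_v,\phi_v')
\]
at $s=s_0-\frac12$. These numbers are algebraic. Weak approximation again gives holomorphy and rationality on all components.

The factors with $v\nmid p$ are $p$-integral. So are those with $v\mid p$ and $v\notin S$, because $t=\max(2s,0)$ and $\chi_v(\varpi_v)$ is a root of unity. This proves (b). For $v\mid p$ in $S$, Lemma~\ref{phase} gives $\ord_v\det\beta\ge-2n\ord_va-C$ whenever $a_\beta\ne0$. So the factor at $v$ has absolute value at most $C|q_v^{\ord_va}|_p^{-n^2-2nt}$. Since $\prod_{v\mid p}|q_v^{\ord_va}|_p=\prod_\tau|\tau(a)|_p$, this gives the bound on $\|E_h\|$ in (a). The bound on the exponents follows from the same lemma.
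\end{proof}

\subsection{The zeta integrals}
Define
\[
\cE(\phi')(g_1,g_2)=(\chi_0/\chi)(\det g_2)\cdot\Delta\big((2\pi i)^{enk}E(\phi')\big)(g_1,g_2).
\]
The first factor is locally constant on the Shimura variety, and its values are roots of unity. For any section we have
\[
\phi'(\iota(gu_1,u_2))=\chi(\det u_2)\,\phi'(\iota(u_2^{-1}gu_1,1)).
\]
It follows that $\cE(\phi)$ lies in $M^-(U^0)\otimes M^+(U^0)$, \emph{a space independent of $\chi$ and $S$}. In the same way $\cE(\phi^a)$ has level $U[a]$. Since $\phi^1$ is the sum of the translates of $\phi^a$ by $\iota(U/U(a),1)$,
\begin{equation}\label{Etrace}
\cE(\phi^1)=\Tr_{Z_U[a]/Z_U}\cE(\phi^a).
\end{equation}

\begin{prop}\label{doubling}
The function $L^S(s,\pi\otimes\chi)$ is holomorphic at $s_0$. There is a $\Qb$-linear form $\ell$ on $M^-(U^0)\otimes M^+(U^0)$, independent of $\chi$ and $S$, such that
\[
\cL^S(\chi)=y^{-1}\gamma_\fl(s_0,\pi\otimes\chi)\,\ell(\cE(\phi)).
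\]
\end{prop}

\begin{proof}
Consider the Eisenstein series of a section $\phi'$, without normalizing factors. The basic identity of the doubling method \cite{PSR} says that its restriction to $G\times G$, integrated in $g_1$ against a cusp form $f$, equals
\[
\chi(\det g_2)\int_{G(\A)}\phi'(\iota(g,1))\,f(g_2g)\,dg.
\]
For $v\notin S$, the local integral acts on the spherical vector of $\pi_v$ by the scalar $L_v(s+\frac12,\pi\otimes\chi)/d_v(s)$ (\cite{Li}, \cite{LR}). The sections \eqref{section} act as the identity in level $U^0$, and the section at $v_0$ acts by \eqref{GJ}. Hence, for every $f\in M_\pi^+$, the pairing of $\cE(\phi)$ with $f$ in the first variable is $zf$, where
\[
z=(2\pi i)^{enk+D}c_\infty^{-1}Z_\infty(s_0-\tfrac12)\;y\;\frac{L^S(s,\pi\otimes\chi)}{\gamma_\fl(s,\pi\otimes\chi)}\Big|_{s=s_0}.
\]
By Lemma~\ref{arch} and Proposition~\ref{eis}, the last quotient is holomorphic at $s_0$. So is $\gamma_\fl$, since $\cP_\fl(\chi)\ne0$. This proves the first assertion.

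The projection onto $M_\pi^-\otimes M_\pi^+$ along the other generalized eigenspaces is defined over $\Qb$. Choose $\Qb$-bases of $M^\pm_\pi$, and let $\mathbf Q$ be the matrix of the pairing. By Lemma~\ref{cusp} and the above, the projection of $\cE(\phi)$ has coefficient matrix $z\,{}^t\mathbf Q^{-1}$, which is therefore algebraic. If $z=0$ for all $\chi$ and $S$, take $\ell=0$. Otherwise the entries of $\mathbf Q$ span a line over $\Qb$, and this line contains $Q$. Then $Q\,{}^t\mathbf Q^{-1}$ is a fixed nonzero algebraic matrix, so $z/Q$ is a fixed $\Qb$-linear function of $\cE(\phi)$. We conclude by Lemma~\ref{arch}.
\end{proof}

\subsection{The main theorem}\label{ss:main}
We can now combine the three estimates.

\begin{proof}[Proof of Theorem 1]
Holomorphy and algebraicity follow from Proposition~\ref{doubling}. We have
\[
\cP_\fl(\chi)\,\gamma_\fl(s_0,\pi\otimes\chi)=\varepsilon_\fl(s_0,\pi\otimes\chi)\,L_\fl(s_0,\pi\otimes\chi)^{-1}.
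\]
As $\pi_{v_0}$ is unramified, the $\varepsilon$-factor is a product of Gauss sums, a half-integral power of $q_\fl$, and values of $\chi_\fl$ and $\omega_\pi$. It is thus a $p$-adic unit. The other factor is either $1$ or a fixed polynomial evaluated at a root of unity. Hence
\begin{equation}\label{reduce}
|\cP_\fl(\chi)\cL^S(\chi)|_p\le C\,|\ell(\cE(\phi))|_p,
\end{equation}
with $C=1$ for almost all $p$.

\emph{Proof of} (i). By \eqref{reduce} and Lemma~\ref{aux}, it suffices to bound $\cE(\phi)$. Fix $c$ large enough for Proposition~\ref{trace} and Lemma~\ref{phase}. The form $\cE(\phi)$ is a sum of translates of $\cE(\phi^1)$ under the finite group $U^0/U$. So it suffices to bound $\cE(\phi^1)$ for some norm on the finite-dimensional space $M^-(U)\otimes M^+(U)\otimes\C_p$.

Let $\cU\subset H(\A_f)$ be equal to $\cU_v$ at $v_0$ and above $p$, and to the principal congruence subgroup of level $N_0$ elsewhere. It is neat and contains $\iota(U\times U)$. Let $Z$ be a connected component of $Z_U$. By weak approximation it is represented by some $g\in G(\A_f)^2$ which is trivial at $v_0$ and above $p$. Then $Z$ maps to $X_\Gamma$, where $\Gamma=H(K)\cap\iota(g)\,\cU\,\iota(g)^{-1}$. Take $x\in Z$ as in Proposition~\ref{trace}, and trivialize the bundles near $x$. Choose a polydisc $B$ around $x$ which is small enough for Propositions~\ref{trace} and~\ref{jets}. The supremum over these finitely many polydiscs, one in each component, is a norm on our space. None of these choices depends on $\chi$ or $S$.

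Now let $\chi$ be given, and let $h_K$ be the class number of $K$. Choose $a\in\Or_K$, divisible only by primes dividing both $p$ and $\fc_\chi$, such that
\[
\ord_v\fc_\chi\le2\ord_va\le\ord_v\fc_\chi+2h_K\qquad(v\mid p).
\]
On each component of $Z_U[a]$ above $Z$, the form $\cE(\phi^a)$ is a root of unity times $\Delta\big((2\pi i)^{enk}E_h\big)$, for some $h\in\iota(g)\,\cU$. For $\gamma\in\Gamma$ we have $E_h|\gamma=E_{\gamma^{-1}h}$, and $\gamma^{-1}h\in\iota(g)\,\cU$. So Proposition~\ref{eis}(a) applies to all these translates. Proposition~\ref{jets}, with $\rho_\tau=C|\tau(a)|_p^{-2}$, gives
\[
|\cE(\phi^a)|_p\le C\prod_\tau|\tau(a)|_p^{-n^2-2nt-2D_\tau}
\]
at every point above $B$. By \eqref{Etrace}, Proposition~\ref{trace} and \eqref{count},
\[
\sup_B|\cE(\phi^1)|_p\le C\prod_\tau|\tau(a)|_p^{-2w_\tau}\le C\prod_\tau|\tau(\fc_\chi)|_p^{-w_\tau}.
\]

This proves (i) for the given embedding $\Qb\hookrightarrow\C_p$. The constants come from finitely many fixed objects: the points $x$ with their level $U$ structures, the polydiscs, the rings $R(\Gamma)$, the operators, the $\alpha_i$ and $\ell$. All of them are defined over one number field. So the same constant works for every embedding which agrees with the given one on that field. The set of embeddings is compact, and hence one constant works for all of them.

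\emph{Proof of} (ii). Choose finitely many $\Qb$-points of $Z_{U^0}$, and bases of the fibers there, such that $\ell$ is a $\Qb$-linear combination of the coordinates at these points. Represent the components by elements $g$ which are trivial at $v_0$. Define $\cU$ and $\Gamma$ as above, but without modification at $p$, so that these data are independent of $p$. Suppose that $p$ avoids a fixed finite set and does not lie below $S$. Then Proposition~\ref{eis}(b) and the last assertion of Proposition~\ref{jets}, with $\rho_\tau=1$, give $|\ell(\cE(\phi))|_p\le1$. Now apply \eqref{reduce}.

\emph{Proof of} (iii). For fixed $S$, part (ii) covers all but finitely many $p$. At the others use (i), together with the fact that $|\cP_\fl(\chi)|_p$ is bounded.
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

In this section we compare Theorem~1 with a case in which a bounded $p$-adic $L$-function is available.

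\subsection{Elliptic modular forms}
Let $K=\Q$, and let $f$ be a newform of even weight $k_0\ge4$ and trivial character. Pulling back from $\operatorname{PGL}_2$ to the quasi-split group $U(1,1)$ and taking a holomorphic constituent, we obtain a representation $\pi$ with $b_1=-b_2=\frac{k_0-1}2$. It is tempered by Deligne's theorem. Take $\kappa=0$ and $s_0=j-\frac{k_0-1}2$, with $1\le j\le k_0-1$. The exponent in Theorem~1 is then $w=2j-1$.

\begin{prop}
Let $p$ be an odd prime, unramified in $L$ and prime to the level, at which $f$ is ordinary. Let $S=S_0\cup\{p\}$. There is a constant $C>0$ such that
\[
|\cL^S(\xi\circ N_{L/\Q})|_p\ge C^{-1}p^{mw}
\]
for all large $m$ and all even Dirichlet characters $\xi$ of conductor $p^m$.
\end{prop}

\begin{proof}
The $L$-value is $L^S(f,\xi,j)L^S(f\otimes\varepsilon_L,\xi,j)$, and both forms are ordinary at $p$. By \cite{MTT}, each of them has a bounded measure on $\Z_p^\times$ whose value at $x^{j-1}\xi^{\pm1}(x)$ is the corresponding $L$-value, divided by a period and multiplied by $p^{m(j-1)}$, by a Gauss sum and by a unit, up to a constant. For $m\ge2$ the Gauss sum has valuation $m/2$.

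The measure is nonzero on every component of the character space, because the values at $j=k_0-1$ lie in the region of absolute convergence. By the Weierstrass preparation theorem, its values have bounded valuation for large $m$. The Euler factors removed at $S\smallsetminus\{p\}$ are fixed nonzero polynomials evaluated at roots of unity of large order, so they too have bounded valuation. The normalized product therefore has valuation $-m(2j-1)+O(1)$.
\end{proof}

Here $\fc_\chi=(p^m)$, so the bound of Theorem~1(i) is attained, whether $p$ is split or inert in $L$.

\end{document}
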